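# A short proof of the degree-3 treewidth sparsifier theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chekuri and Chuzhoy proved that every graph of treewidth at least $k$ has a topological minor with maximum degree 3, treewidth $k/\operatorname{polylog}k$ and $O(k^4)$ vertices, and that one can be found in randomized polynomial time. Their proof rests on the path-of-sets theorem, the main technical result behind the polynomial grid-minor theorem. We give a direct proof that assumes only textbook facts and yields $O(k^3)$ vertices. One further lemma gives the conjectured bound $O(k^2)$.

## 1. Introduction

We prove the following theorem. It implies Theorem 1.1 of Chekuri and Chuzhoy [CC15], including its algorithmic part.

**Theorem 1.** *There is a randomized polynomial-time algorithm that, given a graph $G$ and an integer $k\ge2$ with $\operatorname{tw}(G)\ge k$, returns with probability at least $1-1/k$ a topological minor $H$ of $G$ such that*

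- *$H$ has maximum degree at most 3;*
- *$\operatorname{tw}(H)=\Omega(k/\log^{22}k)$;*
- *$|V(H)|=O(k^3)$.*

The proof occupies Sections 2–6. Section 7 is an optional addition that improves the size to $O(k^2)$, as conjectured in [CC15]. The $k\times k$ grid shows that this size is optimal up to polylogarithmic factors.

### Previous work

The proof in [CC15] starts from a path-of-sets system, whose construction is the bulk of the polynomial grid-minor paper [CC16]. It embeds $\Theta(\log k)$ expanders in that system and proves a structure theorem for minimal unions of two linkages. It uses that theorem to bound the minimum cut of a contracted graph, and then samples edges.

Chuzhoy's later construction of path-of-sets systems [Chu16] cannot replace the first step, because it starts from the sparsifier. The sparsifier is still used as a black box, for example in Hajiaghayi's recent excluded-grid algorithm [Haj26]. I know of no earlier proof that avoids path-of-sets systems.

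According to [Haj26], Hayashi, Kawarabayashi and Kobayashi have sharpened the bounds on minimal pairs of linkages and on the size of the sparsifier. I have not seen their paper, and I claim no priority for the improved size bounds.

### What is new

The contribution is the proof. It uses no path-of-sets system, two-linkage theorem, well-linkedness boosting, sparsest-cut algorithm or bound on the number of near-minimum cuts. Two independent arguments replace them.

1. **Degree (Section 3).** We grow a subcubic tree in $\log n$ rounds by attaching separator paths at random vertices. A tree has at most $n^b$ cuts with $b$ edges, so a union bound shows that little connectivity is lost.
2. **Size (Sections 4 and 5).** Along a chain of minimum separations of order $r$, the connectivity data of one side can change only $O(r^2)$ times, because each change raises the dimension of an irreducible variety. Where nothing changes, edges can be deleted.

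Several ingredients are borrowed:

- The cut-matching game is due to Khandekar, Rao and Vazirani [KRV09]. Its use to reach polylogarithmic degree follows [CE13, CC16].
- The search for a terminal set follows Robertson and Seymour [RS95].
- Lemma 2 is the Gyárfás path argument [Gya87]. Paths through well-linked sets appear in [RW12].
- Random edge deletion with a union bound over cuts follows [Kar99, CC15].
- The correspondence between linkages, matchings and determinants is classical [IP73, Lin73]. It was used for sparsification in [KW12].
- Shortening a chain of linked separations is a familiar way to bound the size of obstructions [Lag98].

All of these are proved below in the form needed. We assume Menger's theorem, the inequalities of Markov and Hoeffding, Jacobi's identity for complementary minors, the Schwartz–Zippel lemma, and the facts (T), (D1) and (D2) stated below.

## 2. Preliminaries

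Graphs are finite and simple. A *branch vertex* is a vertex of degree at least 3. We write $\partial_G S$ for the set of edges of $G$ with exactly one end in $S$.

Let $\kappa_G(A,B)$ be the maximum number of vertex-disjoint paths from $A$ to $B$. The two sets may intersect, and a single vertex counts as a path. When $|A|=|B|$, an *$A$–$B$ linkage* is a family of $|A|$ such paths.

A *separation* is a pair $(L,R)$ with $L\cup R=V(G)$ and no edge between $L\setminus R$ and $R\setminus L$. Its *order* is $|L\cap R|$. By Menger's theorem, $\kappa_G(A,B)$ is the minimum order of a separation with $A\subseteq L$ and $B\subseteq R$.

A set $T$ is *$\alpha$-linked* if $\kappa_G(A,B)\ge\alpha\min(|A|,|B|)$ for all disjoint $A,B\subseteq T$. It suffices to check partitions of $T$, since the other vertices of $T$ can be assigned to the sides of a minimum separation.

A set $Y$ *halves* $W$ in $G$ if every component of $G-Y$ contains at most $|W|/2$ vertices of $W$. We use one standard property of treewidth [RS86].

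**(T)** Every $W\subseteq V(G)$ is halved by a set of at most $\operatorname{tw}(G)+1$ vertices.

If $Y$ halves $W$ and $|W|\ge2$, then there is a set $S$ such that

$$|W\cap S|,\ |W\setminus S|\ge |W|/3,\quad\text{and every edge of }\partial_GS\text{ has an end in }Y.\tag{1}$$

To see this, regard the components of $G-Y$ and the single vertices of $Y$ as pieces. If some piece contains at least a third of $W$, take it as $S$. Otherwise add pieces to $S$ until it first contains at least a third of $W$.

**Lemma 2.** *Let $C$ be a connected graph, $W\subseteq V(C)$ and $v\in V(C)$. In polynomial time one can find a path that starts at $v$ and whose vertex set halves $W$.*

*Proof.* Start with the path $Q=v$. Call a component of $C-V(Q)$ *heavy* if it contains more than half of $W$. We maintain that the last vertex of $Q$ has a neighbour in the heavy component, if there is one. While a heavy component $D$ exists, extend $Q$ to such a neighbour $u\in D$. Any new heavy component is a component of $D-u$, so it contains a neighbour of $u$. ∎

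## 3. Reducing the degree

**Proposition 3.** *Let $G$ have $n\ge3$ vertices and maximum degree at most $\Delta$, and let $P$ be a path in $G$. A randomized polynomial-time algorithm finds, with probability $1-O(n^{-2})$, a spanning subgraph $H$ of maximum degree at most 3 such that every $S\subseteq V(G)$ satisfies*

$$\kappa_G\bigl(V(P)\cap S,\ V(P)\setminus S\bigr)\le O(\Delta^5\log^7n)\cdot|\partial_HS|.$$

*Proof.* Put
$$\ell=\lceil\log_2n\rceil,\qquad \varepsilon=\frac1{8\ell},\qquad \lambda=\frac{4\Delta\ln n}{\varepsilon}.$$
We construct spanning subgraphs $G=G_0\supseteq\dots\supseteq G_\ell$ and trees $P=\Gamma_0\subseteq\dots\subseteq\Gamma_\ell$ with $\Gamma_i\subseteq G_i$. Call a component of $G_i-V(\Gamma_i)$ *wide* if it has more than $\lambda$ neighbours in $G_i$. We maintain two invariants, both true for $i=0$.

- **(a)** Every branch vertex of $\Gamma_i$ has degree exactly 3 in $G_i$.
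- **(b)** Every wide component has fewer than $n/2^i$ vertices.

To *thin* a set of tree vertices, let each of them choose one of its non-tree edges, if it has any, uniformly and independently. Each of them then deletes all its other non-tree edges. By (a), a thinned vertex is left with degree at most 3.

**Round $i$, for $0\le i<\ell$.** Mark each vertex of $\Gamma_i$ independently with probability $\varepsilon$. Thin the marked vertices to obtain $G_{i+1}$.

For each wide component $C$ of $G_i-V(\Gamma_i)$, take a marked vertex $v$ whose chosen edge $vu$ enters $C$. Add $vu$ to the tree, together with a path in $C$ that starts at $u$ and halves $V(C)$ (Lemma 2). This gives $\Gamma_{i+1}$. For a given $C$, the probability that no such $v$ exists is at most $(1-\varepsilon/\Delta)^\lambda\le n^{-4}$. In that event the algorithm fails.

Every new branch vertex has been thinned, so (a) is maintained. Wide components are halved, and the other components can only lose neighbours, so (b) is maintained.

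**Final round.** By (b), no component of $G_\ell-V(\Gamma_\ell)$ is wide. Each component $C$ with at least two neighbours chooses a pair of them, uniformly and independently. Then thin *all* vertices of $\Gamma_\ell$. If both vertices of the pair chose edges into $C$, join them by a path through $C$ that uses those edges.

Let $H$ be the spanning subgraph formed by $\Gamma_\ell$, these paths, and the surviving edges with both ends in $\Gamma_\ell$. Its maximum degree is at most 3.

**Analysis.** For $S\subseteq V(G)$ put
$$c_i(S)=\kappa_{G_i}\bigl(V(\Gamma_i)\cap S,\ V(\Gamma_i)\setminus S\bigr),\qquad b_i(S)=|\partial_{\Gamma_i}S|.$$
We claim that with probability $1-O(n^{-2})$, every $S$ satisfies

$$c_{i+1}(S)\ge(1-4\varepsilon)\,c_i(S)-4b_i(S)\ln n\qquad(0\le i<\ell),\tag{2}$$

$$|\partial_HS|\ge\frac{c_\ell(S)}{2\lambda^3\Delta^2}-4b_\ell(S)\ln n.\tag{3}$$

Condition on $G_i$ and $\Gamma_i$. The numbers $c=c_i(S)$ and $b=b_i(S)$ depend only on the unordered partition of $V(\Gamma_i)$ induced by $S$. If $b=0$, then $c=0$ and there is nothing to prove. A partition is determined by the tree edges it cuts, so at most $n^b$ partitions have a given $b\ge1$.

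It therefore suffices to find, for each partition, an event of probability at least $1-n^{-4b}$ that implies the required inequality for all $S$ inducing that partition. The total failure probability is then $O(\ell\sum_{b\ge1}n^{-3b})=O(n^{-2})$.

Fix a partition, and fix $c$ disjoint paths in $G_i$ between its two sides. By shortening them, we may assume that they meet $\Gamma_i$ only at their ends.

*Proof of (2).* Let $X$ be the number of marked vertices among the $2c$ ends. A path with no marked end survives in $G_{i+1}$. Since $\Gamma_i\subseteq\Gamma_{i+1}$, this gives $c_{i+1}(S)\ge c-X$. Moreover,
$$\mathbb E\,e^X=(1+(e-1)\varepsilon)^{2c}\le e^{4\varepsilon c}.$$
By Markov's inequality, $X\le4\varepsilon c+4b\ln n$ with probability at least $1-n^{-4b}$.

*Proof of (3).* Now $i=\ell$. Each path is a single edge or runs through one component, and each component carries at most $\lambda$ of the paths. Keep $m\ge c/\lambda$ paths, no two through the same component.

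Call a kept path *successful* if it is an edge that survives, or if its component chose its two ends and both ends chose edges into that component. These events involve disjoint sets of random choices, so they are independent. Each has probability at least $p=(\lambda\Delta)^{-2}$.

Let $X$ count the successful paths. They yield $X$ disjoint paths in $H$ from $S$ to its complement, so $|\partial_HS|\ge X$. Also,
$$\mathbb E\,e^{-X}\le(1-p/2)^m\le e^{-pm/2}.$$
Hence $X\ge pm/2-4b\ln n$ with probability at least $1-n^{-4b}$. This proves the claim.

Finally, $b_i(S)\le|\partial_HS|$ for all $i$, and $(1-4\varepsilon)^\ell\ge1/2$. So (2) and (3) give
$$\tfrac12c_0(S)\le c_\ell(S)+4\ell\ln n\,|\partial_HS|\le\bigl(2\lambda^3\Delta^2(1+4\ln n)+4\ell\ln n\bigr)\,|\partial_HS|.$$
Since $\lambda=O(\Delta\log^2n)$, the proposition follows. ∎

To apply Proposition 3, we need $\Delta\le\operatorname{polylog}k$ and $n\le\operatorname{poly}(k)$. The next two sections arrange this.

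## 4. Pruning along a linkage

A *rooted graph* is a graph with a list $z_1,\dots,z_s$ of vertices called roots. Repetitions are allowed. A *rooted minor* is obtained by deleting edges, deleting isolated non-roots and contracting edges, where roots follow their vertices under contraction. Two graphs with $s$ roots are *equivalent* if they have the same value of
$$\kappa(\{z_i:i\in I\},\{z_j:j\in J\})\qquad\text{for all }I,J\subseteq\{1,\dots,s\}.$$

We use two basic facts about dimension; see [Har92].

**(D1)** Let $\varphi$ be a map to $\mathbb C^d$ given by rational functions that are defined on a nonempty Zariski-open subset of a complex vector space. The Zariski closure of its image is irreducible, and its dimension is the maximum rank of the Jacobian of $\varphi$.

**(D2)** A proper closed subset of an irreducible variety has smaller dimension.

**Lemma 4.** *To each graph $G$ with $s$ roots one can assign an integer $\rho(G)\in[0,s^2]$ with the following property. If $G'$ is a rooted minor of $G$, then $\rho(G')\le\rho(G)$, and equality implies that $G'$ and $G$ are equivalent. The number $\rho(G)$ can be computed with error probability at most $\delta$ in time polynomial in $|V(G)|$, $s$ and $\log(1/\delta)$.*

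*Proof.* Write $V=V(G)$. Call a complex $V\times V$ matrix $M$ *admissible* if it is invertible and $M_{uv}=0$ whenever $u,v$ are distinct and nonadjacent. It need not be symmetric. Put
$$\varphi(M)=\bigl((M^{-1})_{z_iz_j}\bigr)_{i,j}\in\mathbb C^{s\times s}.$$
Let $\mathcal X(G)$ be the Zariski closure of the image of $\varphi$, and let $\rho(G)=\dim\mathcal X(G)$. By (D1) and (D2), the stated property follows from (i) and (ii) below.

*(i) $\mathcal X(G)$ determines $G$ up to equivalence.* For $A,B\subseteq V$ of equal size,

$$\begin{gathered}\text{an $A$–$B$ linkage exists if and only if some bijection}\\ \sigma:V\setminus B\to V\setminus A\text{ maps each vertex to itself or to a neighbour.}\end{gathered}\tag{4}$$

Given a linkage, let $\sigma$ be the successor map on its paths and the identity elsewhere. Conversely, iterate $\sigma$ from each vertex of $A$. Since $\sigma$ is injective and its image avoids $A$, this produces disjoint paths ending in $B$.

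The bijections in (4) index the monomials of $\det M_{V\setminus B,V\setminus A}$, viewed as a polynomial in the free entries of $M$. Jacobi's identity states that
$$\det (M^{-1})_{A,B}=\pm\det M_{V\setminus B,V\setminus A}\,/\det M.$$
Thus an $A$–$B$ linkage exists exactly when $\det(M^{-1})_{A,B}\ne0$ for some admissible $M$. It follows that $\kappa(\{z_i:i\in I\},\{z_j:j\in J\})$ is the maximum rank of the $I\times J$ submatrix over the image of $\varphi$. Taking the closure does not change this maximum.

*(ii) $\mathcal X(G')\subseteq\mathcal X(G)$.* For edge deletion this is immediate. For deletion of an isolated non-root, extend the matrix by a diagonal entry 1.

Now let $G'=G/uv$, and let $M'$ be admissible for $G'$. Let $Q$ be the $V\times V(G')$ zero-one matrix of the contraction map. Copy each nonzero entry of $M'$ to one permitted position that maps to it. This gives a matrix $M_0$ with the zeros required by $G$ and with $Q^{\mathsf T}M_0Q=M'$. Put
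$$M_\theta=M_0+\theta(e_u-e_v)(e_u-e_v)^{\mathsf T},\qquad W=(\,Q\ \ e_u\,),$$
where $e_u,e_v$ are standard basis vectors. Then $W$ is invertible, and
$$W^{\mathsf T}M_\theta W=\begin{pmatrix}M'&*\\ *&\theta+*\end{pmatrix},$$
where the starred entries do not depend on $\theta$. For large $\theta$ this matrix is invertible, and its inverse tends to $\operatorname{diag}(M'^{-1},0)$ as $\theta\to\infty$. So $M_\theta$ is admissible for large $\theta$, and $M_\theta^{-1}\to QM'^{-1}Q^{\mathsf T}$. Therefore $\varphi(M')=\lim\varphi(M_\theta)\in\mathcal X(G)$.

*Computation.* The Jacobian has entries $\partial\varphi_{ij}/\partial M_{uv}=-(M^{-1})_{z_iu}(M^{-1})_{vz_j}$. After multiplication by $(\det M)^2$, these are polynomials of degree at most $2|V|$. Choose the free entries of $M$ at random from $\{1,\dots,\lceil3|V|s^2/\delta\rceil\}$. By (D1) and the Schwartz–Zippel lemma, with probability at least $1-\delta$ the matrix $M$ is invertible and the Jacobian has rank $\rho(G)$. ∎

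We compute $\rho$ only polynomially often. We take $\delta$ exponentially small in the size of the input graph, and assume from now on that all computed values are correct.

**Lemma 5.** *Let $(L,R)$ be a separation of $H$, let $T\subseteq V(H)$, and let $D\subseteq E(H[L])$. Put $Z=L\cap(T\cup R)$. If $H[L]-D$ and $H[L]$ are equivalent when rooted at $Z$, then $H-D$ and $H$ are equivalent when rooted at $T$.*

*Proof.* Take an $A$–$B$ linkage in $H$ with $A,B\subseteq T$, and direct it from $A$ to $B$. Its intersection with $H[L]$ is a $Z_1$–$Z_2$ linkage for some $Z_1,Z_2\subseteq Z$. Replace this part by a $Z_1$–$Z_2$ linkage in $H[L]-D$.

The retained arcs enter $L$ only at $Z_1$ and leave it only at $Z_2$. So the resulting digraph has all in-degrees and out-degrees at most 1, its sources are exactly $A$, and its sinks are exactly $B$. It therefore contains an $A$–$B$ linkage. ∎

Call a vertex *unavoidable* for $(A,B)$ if it lies on every $A$–$B$ linkage.

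**Lemma 6 (pruning).** *Let $A,B$ be disjoint sets of $r$ vertices in a graph $H$ that has an $A$–$B$ linkage, and root $H$ at $A\cup B$. In randomized polynomial time one can find an equivalent spanning subgraph in which only $O(r^3)$ branch vertices are unavoidable for $(A,B)$.*

*Proof.* Fix an $A$–$B$ linkage $\mathcal P=\{P_1,\dots,P_r\}$. Call a separation $(L,R)$ *tight* if $A\subseteq L$, $B\subseteq R$ and its order is $r$. Each $P_i$ then meets $L\cap R$ exactly once. It lies in $L\setminus R$ before that vertex and in $R\setminus L$ after it.

If $(L,R)$ and $(L',R')$ are tight, so are $(L\cup L',R\cap R')$ and $(L\cap L',R\cup R')$. Indeed, their orders are at least $r$ and sum to $2r$.

*A chain.* We build tight separations $(L_0,R_0),\dots,(L_m,R_m)$, with $L_j$ increasing and $R_j$ decreasing, such that the sets $Y_j=L_j\cap R_j$ cover all unavoidable vertices. Begin with the two separations $(A,V(H))$ and $(V(H),B)$.

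Suppose an unavoidable vertex $v$ is not yet covered. Menger's theorem in $H-v$ gives a tight separation $(L,R)$ of $H$ with $v\in L\cap R$. Let $j\ge1$ be the first index with $v\in L_j$. Between positions $j-1$ and $j$, insert the tight separation
$$\bigl((L\cup L_{j-1})\cap L_j,\ \ (R\cap R_{j-1})\cup R_j\bigr),$$
which covers $v$.

*Deleting edges.* Let $H_j$ be $H[L_j]$ with $2r$ roots: the first vertices of $P_1,\dots,P_r$, followed by their vertices in $Y_j$. For $j\ge1$, put
$$E_j=E(H_j)\setminus\bigl(E(H_{j-1})\cup E(\mathcal P)\bigr).$$
The graph $H_j-E_j$ consists of $H_{j-1}$, the segments of the paths $P_i$ from $Y_{j-1}$ to $Y_j$, and isolated non-roots. Contracting the segments shows that $H_{j-1}$ is a rooted minor of it. Hence
$$\rho(H_{j-1})\le\rho(H_j-E_j)\le\rho(H_j)\le4r^2.\tag{5}$$

If $\rho(H_{j-1})=\rho(H_j)$ and $E_j\ne\emptyset$ for some $j$, delete $E_j$ from $H$ and start again with a new chain. By Lemmas 4 and 5, the new graph is equivalent to $H$. When this process stops, (5) shows that at most $4r^2$ of the sets $E_j$ are nonempty.

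*Counting.* Let $v\notin A$ be an unavoidable branch vertex of the final graph. It has an incident edge $e\notin E(\mathcal P)$, and $e\in E_j$ for some $j$. Both ends of $e$ lie in $L_j$. One end is outside $L_{j-1}$, so both ends also lie in $R_{j-1}$.

We know that $v\in Y_h$ for some $h$. If $h<j$, then $v\in L_{j-1}$, so $v\in Y_{j-1}$. If $h\ge j$, then $v\in R_j$, so $v\in Y_j$. Thus $v\in Y_{j-1}\cup Y_j$ for an index $j$ with $E_j\ne\emptyset$. There are therefore at most $r+8r^3$ unavoidable branch vertices. ∎

## 5. Reducing the size

We use the cut-matching game of [KRV09]. We include its proof because we need a version whose guarantee holds with certainty. A *bisection* is a partition into two sets of equal size.

**Lemma 7.** *Let $|T|=2r\ge4$. Consider a game in which, in each round, we name a bisection of $T$ and an opponent returns a perfect matching between its sides. There is a strategy, running in expected polynomial time, with the following guarantee. After $t=O(\log^2r)$ rounds, every $S\subseteq T$ with $|S|\le r$ is left by at least $|S|/2$ matching edges, counted with multiplicity.*

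*Proof.* Keep vectors $x_v\in\mathbb R^T$ for $v\in T$, initially $x_v=e_v-\mathbf1/(2r)$. Whenever $u$ and $v$ are matched, replace both of their vectors by the average. The sum of all vectors remains 0. Let $\Phi=\sum_v\|x_v\|^2$, which is initially less than $2r$.

Put $\gamma=2\ln(32r^3)$. In each round, draw $g\in\{\pm1\}^T$ at random until the numbers $p_v=\langle g,x_v\rangle$ satisfy
$$\sum_vp_v^2\ge\Phi/2,\qquad (p_u-p_v)^2\le\gamma\|x_u-x_v\|^2\quad\text{for all }u,v.$$
The sum has mean $\Phi$ and is at most $2r\Phi$, so the first condition holds with probability at least $1/(4r)$. By Hoeffding's inequality, the second fails with probability at most $2r^2\cdot2e^{-\gamma/2}=1/(8r)$. So each draw succeeds with probability at least $1/(8r)$.

Bisect $T$ at a median $\mu$ of the numbers $p_v$. Whatever matching is returned, $\Phi$ decreases by
$$\frac12\sum_{uv\text{ matched}}\|x_u-x_v\|^2\ge\frac1{2\gamma}\sum_v(p_v-\mu)^2\ge\frac1{2\gamma}\sum_vp_v^2\ge\frac\Phi{4\gamma}.$$
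After $t=\lceil4\gamma\ln(32r)\rceil$ rounds, $\Phi\le1/16$.

Given $S$, let $y_v=\langle x_v,\mathbf1_S\rangle$ and $f=\sum_{v\in S}y_v$. Initially $f\ge|S|/2$. At the end, $f\le|S|\sqrt\Phi\le|S|/4$ by Cauchy–Schwarz. The numbers $y_v$ stay in an interval of length 1, so a matching edge leaving $S$ changes $f$ by at most $1/2$. Other edges do not change $f$. The bound follows. ∎

**Proposition 8.** *Let $r\ge2$, let $t$ be as in Lemma 7, and suppose $\operatorname{tw}(G)\ge3r$. A randomized polynomial-time algorithm finds, with exponentially small failure probability, a topological minor $G'$ of $G$ that has maximum degree at most $2t$, has $O(r^3t)$ vertices, and contains a $\frac1{2t}$-linked set $T$ of size $2r$.*

*Proof.* We first describe a procedure that takes any set $T$ of $2r$ vertices. It either produces $G'$ or returns a bisection $(A,B)$ of $T$ with $\kappa_G(A,B)<r$.

**The procedure.** Play the game on $T$, and build spanning subgraphs $J_0,\dots,J_t$ of $G$, where $J_0$ has no edges. In round $i$, let $(A,B)$ be the bisection named by the strategy. If $\kappa_G(A,B)<r$, return it. Otherwise do the following.

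1. Choose an inclusion-minimal set $F\subseteq E(G)$ such that $J_{i-1}+F$ has an $A$–$B$ linkage.
2. Answer with the matching that pairs the ends of the paths of one such linkage.
3. Apply Lemma 6 to $J_{i-1}+F$, and call the result $J_i$.

By minimality, every $A$–$B$ linkage in $J_{i-1}+F$ uses all of $F$. So the round raises each degree by at most 2, and all ends of edges in $F$ are unavoidable in $J_i$. A branch vertex of $J_i$ is either a branch vertex of $J_{i-1}$ or an end of an edge in $F$. By Lemma 6, the round creates only $O(r^3)$ branch vertices.

Pruning preserves $\kappa$ between subsets of $T$, so these values never decrease from one round to the next. Let $S\subseteq T$ with $|S|\le r$. By Lemma 7, the matching of some round has at least $|S|/(2t)$ edges leaving $S$. The linkage of that round contains as many disjoint paths between $S$ and $T\setminus S$. Hence $T$ is $\frac1{2t}$-linked in $J_t$.

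Now repeatedly delete vertices outside $T$ of degree at most 1 and suppress those of degree 2, discarding parallel edges. This preserves $\kappa$ between subsets of $T$ and increases no degree. Every remaining vertex is in $T$ or was a branch vertex of $J_t$. The result is the required graph $G'$.

**Finding $T$.** Maintain a set $K\subseteq V(G)$, initially empty, and a tree decomposition of $G[K]$ with bags of size at most $3r$. The invariant is that for each component $C$ of $G-K$, the neighbourhood $N(C)$ has at most $2r$ vertices and lies in a bag. Since $\operatorname{tw}(G)\ge3r$, we always have $K\ne V(G)$.

Choose a component $C$, and define a nonempty set $X\subseteq V(C)$ as follows.

- If $|N(C)|<2r$, let $X$ consist of any one vertex of $C$.
- If $|N(C)|=2r$, run the procedure on $T=N(C)$. If it produces $G'$, stop. Otherwise we obtain a bisection $(A,B)$ and a set $Y$ of fewer than $r$ vertices that meets all $A$–$B$ paths. Put $X=Y\cap V(C)$. This set is nonempty, because $C$ is connected and has neighbours in both $A\setminus Y$ and $B\setminus Y$.

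Add $X$ to $K$, and attach the new bag $N(C)\cup X$ to a bag containing $N(C)$. The neighbourhood of each component of $C-X$ lies in the new bag. In the first case, that bag has at most $2r$ vertices. In the second case, the neighbourhood lies in $A\cup Y$ or in $B\cup Y$. So the invariant is maintained.

Since $K$ grows at every step, we obtain $G'$ within $|V(G)|$ steps. Limiting each round of the game to polynomially many draws adds only an exponentially small failure probability. ∎

## 6. Proof of Theorem 1

For $k$ below an absolute constant, return a single edge. Otherwise put $r=\lfloor k/\log_2k\rfloor$ and apply Proposition 8. We obtain a graph $G'$ with $n=O(r^3\log^2r)=O(k^3)$ vertices and maximum degree at most $\Delta=2t$. It contains an $\alpha$-linked set $T$ of size $2r$, where $\alpha=1/(2t)$. The set $T$ lies in one component, so we may assume that $G'$ is connected.

**Moving the terminals onto a path.** By Lemma 2, find a path $P$ in $G'$ that halves $T$. Let $q=\kappa_{G'}(T,V(P))$. Take $q$ disjoint paths from $T$ to $V(P)$, and let $U\subseteq V(P)$ be the set of their last vertices.

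By Menger's theorem, some set $Y$ of $q$ vertices meets all paths from $T$ to $P$. Every component of $G'-Y$ that meets $T$ avoids $P$, so $Y$ also halves $T$. With $S$ as in (1),
$$q\ge\kappa_{G'}(T\cap S,T\setminus S)\ge2\alpha r/3.$$

Next we show that $U$ is $\frac\alpha2$-linked. Let $U_1,U_2\subseteq U$ be disjoint, and let $Z$ meet all $U_1$–$U_2$ paths. Among our $q$ paths, those that avoid $Z$ and end in $U_i$ start in a set $T_i$ with $|T_i|\ge|U_i|-|Z|$. The set $Z$ must meet all $T_1$–$T_2$ paths. Hence $|Z|\ge\alpha(\min_i|U_i|-|Z|)$, which gives $|Z|\ge\frac\alpha2\min_i|U_i|$.

**The sparsifier.** Apply Proposition 3 to $G'$ and $P$. The resulting graph $H$ is a topological minor of $G$ with maximum degree at most 3 and $O(k^3)$ vertices.

Apply (T) and (1) to the set $U$ in $H$. We obtain a set $S$ with $|U\cap S|,|U\setminus S|\ge q/3$ and $|\partial_HS|\le3(\operatorname{tw}(H)+1)$. Since $U\subseteq V(P)$, Proposition 3 gives
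$$\frac{\alpha^2r}9\le\frac{\alpha q}6\le\kappa_{G'}(U\cap S,U\setminus S)\le O(\Delta^5\log^7n)\,(\operatorname{tw}(H)+1).$$
Here $1/\alpha=\Delta=O(\log^2r)$ and $\log n=O(\log r)$. Therefore
$$\operatorname{tw}(H)=\Omega(r/\log^{21}r)=\Omega(k/\log^{22}k).$$

All steps take polynomial time. Since $n\ge2r$, the failure probability is $O(r^{-2})$, which is at most $1/k$ for large $k$. ∎

For any fixed $a$, the failure probability can be made $k^{-a}$ by increasing the constant 4 in $\lambda$ and in the terms $4b\ln n$ of Section 3.

## 7. An optional refinement: quadratic size

**Theorem 9.** *Theorem 1 holds with $|V(H)|=O(k^2)$.*

It suffices to improve $O(r^3)$ to $O(r^2)$ in Lemma 6, since then $n=O(r^2\log^2r)=O(k^2)$ in Section 6. We need one more lemma.

**Lemma 10.** *Let $G'$ be obtained from a rooted graph $G$ by deleting edges, each incident with a root. Suppose that restoring any one or two of these edges gives a graph equivalent to $G'$. Then $G'$ is equivalent to $G$.*

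*Proof.* For a graph $J$, let $\widehat J$ be the bipartite graph with nodes $v^+,v^-$ for $v\in V(J)$, and with an edge $u^+v^-$ whenever $u=v$ or $uv\in E(J)$. By (4), $J$ has an $A$–$B$ linkage if and only if some matching of $\widehat J$ misses exactly $A^-\cup B^+$.

Suppose the lemma fails. Take a smallest pair of root sets that has a linkage in $G$ but not in $G'$. Remove one path of that linkage, say from $a$ to $b$. The remaining pair $(A,B)$ has a linkage in $G'$. Let $N$ be a corresponding matching of $\widehat{G'}$. Direct the edges of $N$ from $-$ to $+$, and all other edges of $\widehat G$ from $+$ to $-$.

Let $G'\subseteq J\subseteq G$, and let $x,y$ be roots. Then $\widehat J$ has a directed path from $x^-$ to $y^+$ if and only if $x\notin A$, $y\notin B$ and $J$ has an $(A\cup\{x\})$–$(B\cup\{y\})$ linkage. For one direction, switch $N$ along the path. For the other, take the symmetric difference of the two matchings. So the existence of such a path depends only on the equivalence class of $J$.

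Choose a directed path from $a^-$ to $b^+$ in $\widehat G$ with as few arcs outside $\widehat{G'}$ as possible. Let these arcs be $f_1,\dots,f_m$, in order. Then $m\ge1$, and each $f_i$ runs from $+$ to $-$. Let $p_i$ be an end of $f_i$ that is a copy of a root, and put $p_0=a^-$ and $p_{m+1}=b^+$.

Since $m+1\ge2$, we can go from index 0 to index $m+1$ in steps of length 2 or 3. Some step goes from a negative node $p_i$ to a positive node $p_j$. The subpath from $p_i$ to $p_j$ contains exactly $j-i-1\in\{1,2\}$ arcs outside $\widehat{G'}$. By the hypothesis and the preceding paragraph, it can be replaced by a directed path in $\widehat{G'}$. This contradicts the minimality of $m$. ∎

*Proof of Theorem 9.* Use the notation of the proof of Lemma 6. Put $d_j=\rho(H_j)-\rho(H_{j-1})$, and let $F_j$ be the set of edges of $E_j$ with an end in $Y_j$.

Start from $H_j-F_j$. As long as restoring one or two edges of $F_j$ raises $\rho$, restore them. By (5), at most $2d_j$ edges are restored. By Lemmas 4 and 10, the resulting graph is equivalent to $H_j$. So if $|F_j|>2d_j$, Lemma 5 lets us delete the unrestored edges from $H$ and start again. Apply the same rule to the reversed chain $(R_m,L_m),\dots,(R_0,L_0)$, with $A$ and $B$ exchanged.

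When neither rule applies, $\sum_j|F_j|\le2\sum_jd_j\le8r^2$. The same bound holds for the corresponding sets of the reversed chain.

Take $v$, $e$ and $j$ as in the counting step of Lemma 6. If $v\in Y_j$, then $e\in F_j$. Otherwise $v\in Y_{j-1}\setminus R_j$. Then $e$ lies in $H[R_{j-1}]$ but not in $H[R_j]$, and it has an end in $Y_{j-1}$, so it is counted by the reversed chain. Thus every unavoidable branch vertex outside $A$ is an end of one of at most $16r^2$ edges. There are at most $r+32r^2$ unavoidable branch vertices in total. ∎
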